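\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DMp}{\Delta_{M,p}}
\newcommand{\sap}{\sigma_{app}}
\newcommand{\spt}{\sigma_{pt}}
\newcommand{\sinf}{\sigma_{\infty}}

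\title{The $L^p$-spectrum of locally symmetric spaces\\ with finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $p\in[1,\infty]$ we determine the $L^p$-spectrum of the Laplace-Beltrami operator on
$\Gamma\backslash X$, where $X$ is a symmetric space of non-compact type and $\Gamma$ is a
non-uniform lattice of any $\Q$-rank. It consists of finitely many eigenvalues and one parabolic
region for each proper rational parabolic subgroup. This proves a conjecture of Ji and Weber.
More generally, we determine the joint $L^p$-spectrum of all radial convolution operators and,
for $p<2$, their joint eigenvalues. We also obtain the $L^p$-spectrum of manifolds with cusps of
rank one.
\end{abstract}

\section{Introduction}

In this paper we compute the $L^p$-spectrum $\sigma(\DMp)$, $p\in[1,\infty]$, of the
Laplace-Beltrami operator on $M=\Gamma\backslash X$ whenever
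\begin{itemize}
\item[(i)] the symmetric space $X$ has non-compact type and arbitrary rank,
\item[(ii)] $\Gamma$ is a non-uniform lattice in $G=\mathrm{Isom}^0(X)$.
\end{itemize}
The lattice need not be arithmetic, irreducible or torsion-free, and its $\Q$-rank is arbitrary.

By a theorem of Sturm \cite{Sturm}, a lower Ricci bound and uniformly subexponential volume growth
make the $L^p$-spectrum independent of $p$. Cusps violate the second condition, and one then meets
the parabolic regions
\[
 \cP_p(c):=\{c^2-z^2 : z\in\C,\ |\re z|\le t_p\,c\},\qquad t_p:=\Big|\frac2p-1\Big|,\quad c>0 .
\]
Davies, Simon, and Taylor \cite{DST} showed that the $L^p$-spectrum of a non-compact real
hyperbolic manifold with finite volume is the union of $\cP_p(\|\rho\|)$ and a finite set.
Taylor proved that $\sigma(\Delta_{X,p})=\cP_p(\|\rho\|)$ for every $X$, and he gave an upper bound
for the quotients. To state it, let $b$ be the minimum of $\|\rho_P\|$ over the proper rational
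parabolic subgroups $P$ (see Section \ref{prelim} for the notation). Below $b^2$ the operator
$\Delta_{M,2}$ has finitely many eigenvalues $0=\lambda_0,\dots,\lambda_m$, each of finite
multiplicity (cf. \cite{Langlands,BG}).

\begin{proposition}[cf. Proposition 3.3 in \cite{Taylor}]\label{taylor}
For $p\in(1,\infty)$,
\[
 \sigma(\DMp)\subset\{\lambda_0,\dots,\lambda_m\}\cup\{b^2-z^2 : |\re z|\le t_p\|\rho\|\}.
\]
\end{proposition}

In the other direction, Weber \cite[Theorem 3.1]{Weber} proved
$\cP_p(\|\rho_P\|)\subset\sigma(\DMp)$ for arithmetic lattices of $\Q$-rank one. Ji and Weber
\cite{JW2,JW3} showed that many cuspidal Eisenstein series lie in $L^p(M)$ if $p<2$, and deduced
the same inclusion for the minimal rational parabolic subgroups in any $\Q$-rank. The upper and
lower bounds agree if $X$ has rank one and for Hilbert modular varieties \cite{DST,Weber,JW2}.
In general they differ, already in $\Q$-rank one. Ji and Weber stated the conjecture, in \cite{JW1}
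for $\Q$-rank one and in \cite{JW3} for all arithmetic lattices, that
\begin{equation}\label{conj}
 \sigma(\DMp)=\{\lambda_0,\dots,\lambda_m\}\cup\bigcup_{P\ne G}\cP_p(\|\rho_P\|).
\end{equation}

In Section \ref{main} we prove \eqref{conj} under the hypotheses (i) and (ii), including the cases
$p=1$ and $p=\infty$. It is a consequence of a finer result, which describes the joint
$L^p$-spectrum of all radial convolution operators as an explicit union of tubes. For $p<2$ this
result also decides exactly which characters of the algebra of invariant differential operators have
an eigenfunction in $L^p(M)$. In Section \ref{cusps} we determine the $L^p$-spectrum of manifolds with
cusps of rank one, which was left open in \cite[Section 4.2]{Weber}.

The upper bound is proved by induction over the boundary components. We localize at infinity as
in the HVZ theorem for $N$-body operators (cf. \cite{LS}), approximate by constant terms as in
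\cite{HC}, and use Agmon's exponential weights \cite{Agmon}. For the lower bound we start on the
$L^2$-spectrum, with approximate eigenfunctions like those of \cite{Weber}, and continue
analytically in the spectral parameter while moving $p$ at the same time. The description of the
joint spectrum does not use Eisenstein series. For congruence subgroups, the statement on joint
eigenvalues is related to Franke's description of weighted spaces of automorphic forms \cite{Franke}.

\section{Preliminaries}\label{prelim}

\subsection{Symmetric spaces}

We write $X=G/K$, where $K$ fixes the base point $x_0$, and use the metric given by the Killing
form. Let $G=NAK$ be an Iwasawa decomposition and define $H(g)\in\fa$ by $g\in N\e^{H(g)}K$.
Let $W$ be the Weyl group, $m_\alpha$ the multiplicity of a root $\alpha$, and
$\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. The scalar product is extended bilinearly to
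$\fa_\C^*$. We put
\begin{equation}\label{zonotope}
 Z:=\operatorname{conv}(W\rho)
   =\Big\{\tfrac12\sum_{\alpha>0}c_\alpha m_\alpha\alpha : -1\le c_\alpha\le1\Big\}.
\end{equation}
The two sets are equal because both have the support function
$h(H)=\frac12\sum_{\alpha>0}m_\alpha|\alpha(H)|$.

Our induction leads to reductive subgroups of $G$ in Harish-Chandra's class, equipped with the
restriction of the Killing form of $G$. We use the same notation for them. The next two subsections
apply to any such group and any discrete subgroup $\Gamma$. For the facts on spherical functions
see \cite{GV}.

\subsection{Convolution operators and the heat semigroup}

We identify $L^p(M)$ with the right $K$-invariant functions in $L^p(\Gamma\backslash G)$. The
commutative algebra $L^1(K\backslash G/K)$ acts on it by
\[
 T_kf(g):=\int_Gf(gg')k(g')\,dg',\qquad \|T_k\|\le\|k\|_1 .
\]
The adjoint of $T_k$ is $T_{k^*}$ with $k^*(g)=\overline{k(g^{-1})}$, so the $T_k$ are commuting
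normal operators on $L^2(M)$. For $k$ in the dense subalgebra $\cH:=C_c^\infty(K\backslash G/K)$ and
$\xi\in\fa_\C^*$ let
\[
 \hat k(\xi):=\int_Gk(g)\,\e^{(\xi+\rho)(H(g))}\,dg=\int_Gk(g)\varphi_\xi(g)\,dg ,
\]
where $\varphi_\xi$ is the spherical function. Then $k\mapsto\hat k(\xi)$ is a non-zero character
of $\cH$, and two parameters give the same character if and only if they are conjugate under $W$.
The non-zero characters of $L^1(K\backslash G/K)$ are those for which $\varphi_\xi$ is bounded.
Moreover, $\widehat{k^*}(\xi)=\overline{\hat k(-\bar\xi)}$.

If $h_s$ is the heat kernel of $X$, the heat semigroup on $L^p(M)$ is $(T_{h_s})_{s>0}$. For
$p<\infty$ its generator is $-\DMp$, and $\Delta_{M,\infty}$ is the adjoint of $\Delta_{M,1}$. With
$\kappa=\int_0^\infty\e^{-s}h_s\,ds\in L^1(K\backslash G/K)$ we have, for bounded $\varphi_\xi$,
\begin{equation}\label{resolvent}
 (1+\DMp)^{-1}=T_\kappa,\qquad \hat\kappa(\xi)=\big(1+\|\rho\|^2-\langle\xi,\xi\rangle\big)^{-1}.
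\end{equation}

\subsection{Joint spectra}

Let $p<\infty$, let $r$ be the distance in $M$ from the image of $x_0$, and put
$S_k(\xi):=T_k-\hat k(\xi)$. When $\xi$ is given, $k_0$ always denotes an element of $\cH$ with
$\hat k_0(\xi)=1$.

\begin{definition}
A {\em Weyl sequence} for $\xi\in\fa_\C^*$ is a sequence of unit vectors $f_n\in L^p(M)$ with
$S_k(\xi)f_n\to0$ for all $k\in\cH$. We write $\xi\in\sap(M,p)$ if there is a Weyl sequence for
$\xi$, and $\xi\in\sinf(M,p)$ if there is one with $f_n$ supported in $\{r\ge n\}$. We write
$\xi\in\spt(M,p)$ if $L^p(M)$ contains a {\em joint eigenfunction} for $\xi$, i.e. some $f\ne0$ with
$S_k(\xi)f=0$ for all $k\in\cH$.
\end{definition}

Joint eigenfunctions are smooth, and they are the same as the joint eigenfunctions of the invariant
differential operators. By separability and a diagonal argument, $\xi\notin\sap(M,p)$ if and only if
there are a finite set $F\subset\cH$ and a constant $C$ such that
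\begin{equation}\label{below}
 \|f\|_p\le C\sum_{k\in F}\|S_k(\xi)f\|_p
\end{equation}
for all $f\in L^p(M)$. Likewise, $\xi\notin\sinf(M,p)$ if and only if such an inequality holds for
all $f$ that vanish on some fixed compact set. Hence $\sap(M,p)$ and $\sinf(M,p)$ are closed. If
$\xi\in\sap(M,p)$, then $|\hat k(\xi)|\le\|k\|_1$. So $\varphi_\xi$ is bounded, and a Weyl sequence
satisfies $S_k(\xi)f_n\to0$ for all $k\in L^1(K\backslash G/K)$.

\begin{lemma}\label{projection}
Let $(k_i)$ be a family in $L^1(K\backslash G/K)$ and let $z_i\in\C$ be not all zero. Suppose that
unit vectors $f_n\in L^p(M)$ satisfy $(T_{k_i}-z_i)f_n\to0$ for all $i$. Then there is
$\xi\in\sap(M,p)$ with $\hat k_i(\xi)=z_i$ for all $i$.
\end{lemma}
\begin{proof}
A joint approximate eigenvalue of a commuting family of bounded operators on a Banach space is a
function $\chi$ on the family such that $\inf_{\|f\|=1}\sum_T\|(T-\chi(T))f\|=0$ for each finite
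subfamily. By the theorem of S{\l}odkowski and \.Zelazko \cite{SZ}, every joint approximate
eigenvalue of a subfamily extends to one of the whole family. We extend $T_{k_i}\mapsto z_i$ to all
$T_k$. Then $k\mapsto\chi(T_k)$ is a non-zero character of $L^1(K\backslash G/K)$, and its parameter
$\xi$ has the required properties.
\end{proof}

\subsection{Rational parabolic subgroups and reduction theory}

For an arithmetic lattice, a parabolic subgroup of $G$ is called {\em rational} if it is defined
over $\Q$. By Margulis' theorem \cite{Margulis}, an arbitrary lattice contains with finite index a
product of lattices $\Gamma_i\subset G_i$, where $G=\prod G_i$ and each $\Gamma_i$ is uniform, or
non-uniform and arithmetic, or lies in a group of real rank one. We call $\prod P_i$ rational if each
$P_i$ equals $G_i$, or is defined over $\Q$ in the second case, or is the stabilizer of a cusp in the
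third case.

We need the following facts. See \cite{Borel} and \cite[III.1, III.2]{BJ} for arithmetic groups and
\cite{GR} for real rank one. The statements pass to products and to commensurable lattices.

\begin{itemize}
\item[(1)] There are finitely many $\Gamma$-conjugacy classes of rational parabolic subgroups.
Each such $P$ has a rational Langlands decomposition $P=N_PA_PM_P$ with respect to $x_0$. The group
$L_P:=A_P\times M_P$ is the centralizer of $A_P$, its two factors are orthogonal, and $M_P$ preserves
the Haar measure of $N_P$. The group $\Gamma_P:=\Gamma\cap P$ lies in $N_PM_P$, its image
$\Gamma_{M_P}$ is a lattice in $M_P$, and $\Gamma\cap N_P$ is a uniform lattice in $N_P$. We have
$A_G=\{e\}$, and $\dim A_R=1$ if $R$ is maximal among the proper rational parabolic subgroups.
\item[(2)] Let $P_1,\dots,P_l$ represent the classes of minimal rational parabolic subgroups. Then
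$M$ lies within bounded distance of the images of the closed chambers $\overline{A_{P_j}^+}x_0$.
The simple roots of $(P_j,A_{P_j})$ form a basis of $\fa_{P_j}^*$. For each simple root $\alpha$ there
is a maximal $R\supset P_j$ such that all roots of $\fa_{P_j}$ in $\fn_R$ are at least $\alpha$ on the
chamber. The number $\dim A_{P_j}$ is the {\em $\Q$-rank}.
\item[(3)] The pair $(M_P,\Gamma_{M_P})$ again has these properties. Its rational parabolic
subgroups are the groups $Q\cap M_P$ with $Q\subset P$ rational. We have
$A_Q=A_{Q\cap M_P}\times A_P$, and $Q$ and $Q\cap M_P$ define the same pair $(M_Q,\Gamma_{M_Q})$.
\end{itemize}

We put $X_P:=M_P/(K\cap M_P)$ and $B_P:=\Gamma_{M_P}\backslash X_P$, so that
$X\cong N_P\times A_P\times X_P$ and $B_G=M$. When working with $P$ we choose the Iwasawa decomposition
with $NA\subset P$. Different choices are conjugate under $K$, which identifies the $W$-invariant
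subsets of $\fa_\C^*$. By (1) there are orthogonal decompositions
\[
 \fa=\fa^P\oplus\fa_P,\qquad \rho=\rho^P+\rho_P .
\]
Here $\fa^P$ and $\rho^P$ belong to $M_P$, and $\rho_P\in\fa_P^*$ is half the sum of the roots in
$\fn_P$, counted with multiplicity. Let $Z^P$ be the set \eqref{zonotope} for $M_P$. Since $h=\rho_P$
on $\fa_P^+$, we see from \eqref{zonotope} that
\begin{equation}\label{face}
 \rho_P+Z^P\ \text{ is contained in a proper face of } Z\qquad(P\ne G).
\end{equation}

\subsection{Depth and constant terms}

From now on $R$ denotes a maximal proper rational parabolic subgroup, and $\cR$ is a set of
representatives of the $\Gamma$-conjugacy classes of these. We write the elements of $A_R$ as
$\e^{yH_R}$, where $y\in\R$ and $H_R$ is the unit vector in $\fa_R^+$. The {\em depth} of $x\in X$ is
\[
 d_R(x):=-\log\operatorname{diam}\big((\Gamma\cap N_R)\backslash N_Rx\big),
\]
where the orbit $N_Rx$ carries the induced Riemannian metric. This function is invariant under
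$N_R\Gamma_R$, and $d_{\gamma R\gamma^{-1}}(\gamma x)=d_R(x)$ for $\gamma\in\Gamma$.

\begin{lemma}\label{depth}
Let $M$ be non-compact.
\begin{itemize}
\item[\textup{(a)}] The function $d_R$ is Lipschitz. There is $c>0$ such that increasing $y$ by
$s\ge0$ increases $d_R$ by at least $cs$.
\item[\textup{(b)}] There is $\tau_0>0$ such that $U_R:=\{d_R>\tau_0\}$ meets $\gamma U_R$,
$\gamma\in\Gamma$, only if $\gamma\in\Gamma_R$. Thus $\Gamma_R\backslash U_R$ embeds in $M$.
\item[\textup{(c)}] There are $c,C>0$ such that every $\bar x\in M$ has a lift $x\in X$ with
$d_R(x)\ge c\,r(\bar x)-C$ for some $R\in\cR$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $l\in L_R$ the map $n\mapsto nlx_0$ induces on $N_R$ the left invariant metric with norm
$2^{-1/2}\|\Ad(l^{-1})Y\|$, $Y\in\fn_R$. Replacing $l$ by $l\exp Y'$ changes this norm by a factor of at
most $\e^{C\|Y'\|}$. For $Y'=sH_R$ the norm is multiplied by at most $\e^{-cs}$. As the projection
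$X\to A_R\times X_R$ does not increase distances, (a) follows.

(b) Let $x,\gamma x\in U_R$ and $R'=\gamma^{-1}R\gamma$. The fundamental group of a compact manifold of
diameter $\delta$ is generated by loops of length at most $3\delta$. So $\Gamma\cap N_R$ and
$\Gamma\cap N_{R'}$ are generated by elements that move $x$ by at most $3\e^{-\tau_0}$. For large
$\tau_0$ the Margulis lemma \cite{BGS} shows that together they generate a virtually nilpotent group.
Its Zariski closure in the adjoint representation is generated by the Zariski closures of $N_R$ and
$N_{R'}$. It is therefore connected, nilpotent and generated by unipotent elements, hence unipotent.
Consequently $\fn_R$ and $\fn_{R'}$ lie in the nilradical of one minimal real parabolic subalgebra
\cite[\S8]{BT}. Taking orthogonal complements for the invariant bilinear form, we find that this
subalgebra is contained in the Lie algebras of both $R$ and $R'$. Conjugate parabolic subgroups with
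a common minimal parabolic subgroup are equal. So $\gamma$ normalizes $R$, i.e. $\gamma\in R$.

(c) By (2), $\bar x$ is within bounded distance of the image of a point $\e^Hx_0$ with $H$ in one of the
closed chambers, and $\|H\|\ge r(\bar x)-C$. Some simple root satisfies $\alpha(H)\ge c\|H\|$. For the
corresponding $R$, the formula in (a) gives $d_R(\e^Hx_0)\ge\alpha(H)+d_R(x_0)$. It remains to use the
Lipschitz property and to conjugate $R$ into $\cR$.
\end{proof}

For a function $u$ on $\Gamma_R\backslash X$, the {\em constant term} $u_R(x)$ is the mean value of
$u(nx)$ over $(\Gamma\cap N_R)\backslash N_R$. The map $u\mapsto u_R$ is a contraction of
$L^p(\Gamma_R\backslash X)$ and commutes with all $T_k$. Given $k\in\cH$, the gradient of $T_ku$ on the
unit ball around $x$ is bounded by $T_{\tilde k}|u|(x)$, where $\tilde k$ is a multiple of the
characteristic function of a large ball. Hence
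\begin{equation}\label{constant}
 |T_ku-(T_ku)_R|\le\e^{-d_R}\,T_{\tilde k}|u|\qquad\text{on }\{d_R\ge0\}.
\end{equation}

Let $1\le p\le2$. The Haar measure of $G=N_RL_RK$ has the density $\e^{-2\|\rho_R\|y}$. So
$Jv:=\e^{\frac2p\|\rho_R\|y}v$ defines, up to a constant factor, an isometry from $L^p(A_R\times B_R)$
onto the $N_R$-invariant functions in $L^p(\Gamma_R\backslash X)$. For $k\in\cH$ let
\[
 k^{R}(l):=\e^{(\frac2p-2)\|\rho_R\|y(l)}\int_{N_R}k(nl)\,dn,\qquad l\in L_R .
\]
This function belongs to the algebra $\cH$ of $L_R$. Inserting the Haar measure into the definitions of
$T_k$ and $\hat k$ gives
\begin{equation}\label{descent}
 T_kJ=JT_{k^R},\qquad \widehat{k^R}(\eta)=\hat k(\eta+t_p\rho_R).
\end{equation}

\section{$L^p$-Spectrum}\label{main}

For $p\in[1,\infty]$ we define
\[
 \Sigma_p:=W\cdot\bigcup_P\big\{\mu+\Lambda : \mu\in\spt(B_P,2),\
 \Lambda\in\fa_P^*\otimes\C,\ \re\Lambda\in t_pZ\big\}.
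\]
Here $P$ runs through all rational parabolic subgroups, and $P=G$ contributes $\spt(M,2)$. The sets
$\Sigma_p$ increase with $t_p$. The following two theorems are the main results of this paper. In both,
$M=\Gamma\backslash X$ satisfies (i) and (ii).

\begin{theorem}\label{laplace}
For all $p\in[1,\infty]$,
\[
 \sigma(\DMp)=\{\lambda_0,\dots,\lambda_m\}\cup\bigcup_{P\ne G}\cP_p(\|\rho_P\|).
\]
If $1\le p<2$, every interior point of each region $\cP_p(\|\rho_P\|)$ is an eigenvalue of $\DMp$.
\end{theorem}

\begin{theorem}\label{joint}
\begin{itemize}
\item[\textup{(a)}] For $1\le p\le2$ we have $\sap(M,p)=\Sigma_p$.
\item[\textup{(b)}] For $1\le p<2$ we have $\spt(M,p)=\bigcup_{p<q\le2}\Sigma_q$.
\item[\textup{(c)}] For $1\le p\le\infty$ and $k\in L^1(K\backslash G/K)$, the non-zero spectrum of
$T_k$ on $L^p(M)$ is $\hat k(\Sigma_p)\setminus\{0\}$.
\end{itemize}
\end{theorem}

In the lemmas and propositions below we assume $1\le p\le2$.

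\subsection{The upper bound}

In this subsection $(G,\Gamma)$ may also be one of the pairs $(M_P,\Gamma_{M_P})$.

\begin{lemma}\label{fredholm}
Let $\xi\notin\sinf(M,p)$.
\begin{itemize}
\item[\textup{(a)}] There are a finite set $F_0\subset\cH$ and a neighborhood of $\xi$ such that
$f\mapsto(S_k(\eta)f)_{k\in F}$ has finite dimensional kernel and closed range for all $\eta$ in this
neighborhood and all finite $F\supset F_0$.
\item[\textup{(b)}] If $\xi\in\sap(M,p)$, then $\xi\in\spt(M,p)$.
\item[\textup{(c)}] There is $\varepsilon>0$ such that every joint eigenfunction $f$ for $\xi$ with
$\e^{-\varepsilon r}f\in L^p(M)$ satisfies $\e^{\varepsilon r}f\in L^p(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
Inequality \eqref{below} holds, with some $F_0\ni k_0$, for functions that vanish on a compact set
$\Omega$. Applying it to $f-1_\Omega f$ gives
\begin{equation}\label{apriori}
 \|f\|_p\le C\sum_{k\in F_0}\|S_k(\xi)f\|_p+C\|1_\Omega f\|_p\qquad(f\in L^p(M)).
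\end{equation}
Since $f=T_{k_0}f-S_{k_0}(\xi)f$, we may replace $1_\Omega f$ by $1_\Omega T_{k_0}f$. The operator
$1_\Omega T_{k_0}$ is compact by the Arzel\`a-Ascoli theorem. The resulting inequality persists for
$\eta$ near $\xi$, which gives (a). It also shows that a Weyl sequence has a Cauchy subsequence, which
gives (b).

For (c) put $w_n=\exp(\varepsilon\min\{r,2n-r\})$ with $\varepsilon\le1$. Then $w_nf\in L^p(M)$. As
$\log w_n$ is $\varepsilon$-Lipschitz,
\[
 |S_k(\xi)(w_nf)|=|T_k(w_nf)-w_nT_kf|\le C_k\,\varepsilon\,T_{|k|}(w_n|f|).
\]
For small $\varepsilon$, \eqref{apriori} yields
$\|w_nf\|_p\le2C\|1_\Omega\e^{\varepsilon r}f\|_p$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{growth}
Let $f\in L^1(M)$ be a joint eigenfunction and $1\le q\le2$. If $f\in L^s(M)$ for all $1\le s<q$, then
$\e^{-\varepsilon r}f\in L^q(M)$ for all $\varepsilon>0$. If $\e^{\varepsilon r}f\in L^q(M)$ for some
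$\varepsilon>0$, then $f\in L^s(M)$ for some $s>q$.
\end{lemma}
\begin{proof}
From $f=T_{k_0}f$ we get
$|f(x)|\le C\|f\|_1\cdot\#\{\gamma\in\Gamma : d(x,\gamma x)\le C\}$. These $\gamma$ move $x_0$ by at most
$2d(x,x_0)+C$, and volumes of balls in $X$ grow at most exponentially. Hence $|f|\le C\e^{\beta r}$ for
some $\beta$. Both claims follow from $|f|^{s+\delta}\le C^\delta\e^{\beta\delta r}|f|^s$ with small
$\delta>0$.
\end{proof}

\begin{proposition}\label{hvz}
We have
\[
 \sinf(M,p)\subset W\cdot\bigcup_R\big(\sap(B_R,p)+t_p\rho_R+i\fa_R^*\big)\subset\sap(M,p).
\]
\end{proposition}
\begin{proof}
Let $(f_n)$ be a Weyl sequence for $\xi$ with $f_n$ supported in $\{r\ge n\}$. By Lemma \ref{depth}(c)
there are $\tau_n\to\infty$ such that the images of the sets $\{d_R\ge2\tau_n\}$, $R\in\cR$, cover the
support of $f_n$. On $\Gamma_R\backslash X$ we define
\[
 u_n:=\chi_nf_n,\qquad \chi_n:=\min\big\{1,\max\{0,d_R/\tau_n-1\}\big\}.
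\]
After passing to a subsequence, there is one $R$ for which $\|u_n\|_p$ is bounded away from zero. By
Lemma \ref{depth}(b), $\|u_n\|_p\le1$. The Lipschitz constant of $\chi_n$ is $O(1/\tau_n)$. So for fixed
$k\in\cH$ and large $n$,
\[
 |S_k(\xi)u_n|\le1_{U_R}\big(|S_k(\xi)f_n|+C_k\tau_n^{-1}T_{|k|}|f_n|\big).
\]
Since $\Gamma_R\backslash U_R$ embeds in $M$, we obtain $S_k(\xi)u_n\to0$ in
$L^p(\Gamma_R\backslash X)$. In particular $T_{k_0}u_n-u_n\to0$. The function $T_{k_0}u_n$ and its constant
term are supported in $\{d_R\ge\tau_n-C\}$, so \eqref{constant} gives $u_n-(u_n)_R\to0$.

Write $(u_n)_R=Jv_n$. The norms $\|v_n\|_p$ are bounded away from zero, and
$(T_{k^R}-\hat k(\xi))v_n\to0$ for all $k\in\cH$. Lemma \ref{projection}, applied to the group $L_R$,
provides $\eta\in\sap(A_R\times B_R,p)$ with $\widehat{k^R}(\eta)=\hat k(\xi)$ for all $k$. By
\eqref{descent}, $\xi\in W(\eta+t_p\rho_R)$.

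Decompose $\eta=\eta'+\eta''$ according to $\fa=\fa^R\oplus\fa_R$. As the spherical function of $L_R$ with
parameter $\eta$ is bounded, $\eta''$ is imaginary. Let $(w_n)$ be a Weyl sequence for $\eta$, and take
$k_1$ in the algebra $\cH$ of $L_R$ with $\hat k_1(\eta)=1$. An element $k'$ of the algebra $\cH$ of
$M_R$ acts in the second variable, and $T_{k'}T_{k_1}=T_{k_2}$ with $\hat k_2(\eta)=\widehat{k'}(\eta')$.
Hence $S_{k'}(\eta')w_n\to0$. If \eqref{below} held on $B_R$ for $\eta'$, we could integrate its $p$-th
power over $A_R$ and would get $w_n\to0$. Thus $\eta'\in\sap(B_R,p)$, and the first inclusion is proved.

For the second inclusion we adapt \cite[Proposition 3.4]{Weber}. Let $(\psi_n)$ be a Weyl sequence for
$\eta'$ on $B_R$, which we may take compactly supported, and let $\eta''\in i\fa_R^*$. For arbitrary
intervals $I_n$ of length $n$, the functions
\[
 v_n:=n^{-1/p}\,1_{I_n}(y)\,\e^{y\eta''(H_R)}\,\psi_n
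\]
form a Weyl sequence for $\eta'+\eta''$ on $A_R\times B_R$. Indeed, the defining property is clear for
product kernels on $A_R\times M_R$, and these span an $L^1$-dense subspace. By Lemma \ref{depth}(a) we can
place $I_n$ so that $d_R>n$ on the support of $v_n$. By \eqref{descent} and Lemma \ref{depth}(b), the
normalized functions $Jv_n$ descend to a Weyl sequence for $\eta'+\eta''+t_p\rho_R$ on $M$.
\end{proof}

\begin{proposition}\label{upper}
We have $\sap(M,p)\subset\Sigma_p$, with equality for $p=2$.
\end{proposition}
\begin{proof}
We use induction on the $\Q$-rank, for all $p\in[1,2]$ at once. First let $\xi\in\sinf(M,q)$ with
$1\le q\le2$. This case does not occur in $\Q$-rank zero. By Proposition \ref{hvz}, the induction
hypothesis for $B_R$, and (3), $\xi$ is $W$-conjugate to a point
\begin{equation}\label{walls}
 \mu+\Lambda,\qquad \mu\in\spt(B_P,2),\quad\Lambda\in\fa_P^*\otimes\C,\quad
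 \re\Lambda\in t_q(\rho_R+Z^R),
\end{equation}
with $P\subset R$. By \eqref{face}, $\sinf(M,q)\subset\Sigma_q$.

Now suppose $\xi\in\sap(M,p)\setminus\Sigma_p$. Then $\xi\notin\sinf(M,q)$ for all $q\in[p,2]$. By Lemma
\ref{fredholm}(b) there is a joint eigenfunction $f\in L^p(M)$ for $\xi$. It is not in $L^2(M)$, because
$\spt(M,2)\subset\Sigma_p$. So $q:=\sup\{s : f\in L^s(M)\}$ lies in $[p,2]$. By Lemma \ref{growth},
$\e^{-\varepsilon r}f\in L^q(M)$ for all $\varepsilon>0$. By Lemma \ref{fredholm}(c),
$\e^{\varepsilon r}f\in L^q(M)$ for some $\varepsilon>0$. Then Lemma \ref{growth} gives $f\in L^s(M)$ for
some $s>q$, a contradiction.

Finally, every $P\ne G$ is contained in some $R$. So $\Sigma_2\subset\sap(M,2)$ follows from the induction
hypothesis and the second inclusion of Proposition \ref{hvz}.
\end{proof}

\subsection{The lower bound}

We return to the semi-simple group $G$. Then $Z$ is the unit ball of a $W$-invariant norm $|\cdot|_Z$ on
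$\fa^*$. Let $\cV$ be the family of all affine subspaces $w(\mu+\fa_P^*\otimes\C)$ with $w\in W$, $P$
rational, and $\mu\in\spt(B_P,2)$. It is countable, because joint $L^2$-eigenfunctions for different
characters are orthogonal. Each $V\in\cV$ can be written uniquely as $V=\mu_V+\fb_V\otimes\C$ with a real
subspace $\fb_V\subset\fa^*$ and $\mu_V\perp\fb_V$. For $\xi\in V$ we put
$|\xi|_V:=|\re(\xi-\mu_V)|_Z$. The definition of $\Sigma_p$, together with \eqref{walls} and \eqref{face},
gives
\begin{equation}\label{tubes}
 \Sigma_p=\bigcup_{V\in\cV}\{\xi\in V : |\xi|_V\le t_p\},\qquad
 \sinf(M,p)\subset\bigcup_{V\in\cV}\{\xi\in V : |\xi|_V=t_p\}.
\end{equation}
We call $\{\xi\in V : |\xi|_V\le t_p\}$ the {\em tube} of $V$.

\begin{lemma}\label{two}
We have $\Sigma_2\subset\sap(M,p)$.
\end{lemma}
\begin{proof}
Let $\xi\in\Sigma_2=\sap(M,2)$ and suppose that \eqref{below} holds in $L^p(M)$, with operators
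$S_1,\dots,S_d$. On $L^2(M)$, zero belongs to the spectrum of $\sum_jS_j^*S_j$. The spectral subspace of this
operator for $[0,\varepsilon^2]$ is therefore non-zero. It is invariant under each $S_j$, and $S_j$ has norm at
most $\varepsilon$ on it. Take $f\ne0$ in this subspace. Iterating \eqref{below} and using
$L^2(M)\subset L^p(M)$, we find
\[
 \|f\|_p\le C^n\sum_{j_1,\dots,j_n}\|S_{j_1}\cdots S_{j_n}f\|_p\le C'(Cd\varepsilon)^n\|f\|_2
\]
for all $n$. This is impossible if $Cd\varepsilon<1$.
\end{proof}

The next lemma is a classical fact about semi-Fredholm families. We include a proof since the ranges need not
be complemented.

\begin{lemma}\label{analytic}
Let $S(z):E\to E'$ be a holomorphic family of bounded operators between Banach spaces, defined on an open disc
$D$. Assume that each $S(z)$ has finite dimensional kernel and closed range. Then the set $Y$ of points where
$S(z)$ is not injective either equals $D$ or has no accumulation point in $D$.
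\end{lemma}
\begin{proof}
It suffices to show that an accumulation point of $Y$, say $0$, is an interior point of $Y$. Write
$E=\ker S(0)\oplus E_1$ with $E_1$ closed, and let $Q(z)$ be the dual operator of $S(z)|_{E_1}$. For $w$ near $0$
the operators $S(w)|_{E_1}$ are uniformly bounded below. So $Q(w)\phi=\psi$ always has a solution with
$\|\phi\|\le C\|\psi\|$. Moreover $Q(z)=\sum_jQ_j(z-w)^j$ with $\|Q_j\|\le\beta^j$ for $j\ge1$, where $\beta$ does
not depend on $w$. Given $\phi_0\in\ker Q(w)$, we solve
\[
 Q_0\phi_n=-\sum_{j=1}^nQ_j\phi_{n-j}
\]
recursively, with $\|\phi_n\|\le((1+C)\beta)^n\|\phi_0\|$. Hence there is $\delta>0$ such that, for $|w|<\delta$,
each $\phi_0\in\ker Q(w)$ extends to a holomorphic function $\phi(z)\in\ker Q(z)$ on $|z-w|<2\delta$.

Suppose that $S(w)$ is injective for some $|w|<\delta$. Let $e_1,\dots,e_d$ be a basis of $\ker S(0)$. The vectors
$S(w)e_j$ are linearly independent modulo the closed subspace $S(w)E_1$. By the Hahn-Banach theorem there are
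functions $\phi^1,\dots,\phi^d$ as above for which $\det\big(\phi^i(z)(S(z)e_j)\big)$ equals $1$ at $z=w$. This
determinant has no zeros in a punctured neighborhood of $0$. So $S(z)$ is injective for small $z\ne0$, contrary to
the choice of $0$. Thus $Y$ contains the disc $|w|<\delta$.
\end{proof}

\begin{corollary}\label{continuation}
Let $z\mapsto\xi(z)$ be an affine map from $\C$ to $\fa_\C^*$ with $\xi(z_0)\notin\sinf(M,p)$. If
$\xi(z_n)\in\sap(M,p)$ for a sequence $z_n\to z_0$ with $z_n\ne z_0$, then $\xi(z)\in\spt(M,p)$ for all $z$ near
$z_0$.
\end{corollary}
\begin{proof}
Choose a disc $D$ around $z_0$ on which Lemma \ref{fredholm}(a) applies and $\xi(z)\notin\sinf(M,p)$. For each finite
$F\supset F_0$, the operator $(S_k(\xi(z)))_{k\in F}$ is not bounded below at the points $z_n\in D$, hence not
injective there. By Lemma \ref{analytic} it is injective nowhere on $D$. So $\xi(D)\subset\sap(M,p)$, and Lemma
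\ref{fredholm}(b) applies.
\end{proof}

For fixed $p$ the set $\sinf(M,p)$ may disconnect a tube. We avoid it by letting $p$ vary.

\begin{proposition}\label{lower}
We have $\Sigma_p\subset\sap(M,p)$.
\end{proposition}
\begin{proof}
We may assume $p<2$. We show by descending induction on $\dim V$ that the tube of each $V\in\cV$ lies in $\sap(M,p)$.
Let
\[
 \xi=\mu_V+\Lambda_1+i\Lambda_2,\qquad \Lambda_1,\Lambda_2\in\fb_V,\qquad s:=|\Lambda_1|_Z\le t_p ,
\]
and put $\xi(z):=\mu_V+z\Lambda_1+i\Lambda_2$ for $z\in\C$.

Since $\sap(M,p)$ is closed, it suffices to treat a dense set of such $\xi$. So we assume $s<t_p$. If $V'\in\cV$ does
not contain $V$, then $V\cap V'$ is empty or a translate of $(\fb_V\cap\fb_{V'})\otimes\C$ with
$\fb_V\cap\fb_{V'}\ne\fb_V$. By taking $\Lambda_2$ outside a countable union of proper affine subspaces of $\fb_V$, we may
therefore assume that every $V'\in\cV$ which meets $\xi([0,1])$ contains $V$. If $|\xi|_{V'}\le t_p$ for some
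$V'\supsetneq V$, the induction hypothesis applies. Hence we also assume $|\xi|_{V'}>t_p$ for all $V'\supsetneq V$.

For $z\in[0,1]$ define $p(z)\in[p,2)$ by
\[
 t_{p(z)}=t_p-(1-z)s .
\]
Then $p(z)$ is non-increasing and $p(1)=p$. We have $|\xi(z)|_V=zs<t_{p(z)}$. For $V'\supsetneq V$ the triangle inequality
gives
\[
 |\xi(z)|_{V'}\ge|\xi|_{V'}-(1-z)s>t_{p(z)} .
\]
By \eqref{tubes} it follows that
\begin{equation}\label{free}
 \xi(z)\notin\sinf(M,p(z))\qquad(0\le z\le1).
\end{equation}

Let $I$ be the set of those $z_0\in[0,1]$ for which $\xi(z)\in\spt(M,p(z_0))$ for all complex $z$ near $z_0$. For
imaginary $z$ we have $\xi(z)\in\Sigma_2$. So $0\in I$ by Lemma \ref{two}, \eqref{free}, and Corollary
\ref{continuation}. As $M$ has finite volume, the sets $\spt(M,p(z))$ increase with $z$. Put $z^*=\sup I$. If $z^*$ is a
limit of smaller points $z_n\in I$, then $\xi(z_n)\in\spt(M,p(z^*))$, and Corollary \ref{continuation} applies again. Thus
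$z^*\in I$ in any case. If $z^*<1$, the same monotonicity shows that all slightly larger numbers belong to $I$. Hence
$z^*=1$ and $\xi\in\spt(M,p)$.
\end{proof}

To identify the eigenvalues we need one more lemma.

\begin{lemma}\label{open}
A joint eigenfunction $f\in L^p(M)$ belongs to $L^q(M)$ for some $q>p$.
\end{lemma}
\begin{proof}
Fix $R\in\cR$ and write $f_R=\e^{\frac2p\|\rho_R\|y}v$. The function $f_R$ is an $N_R$-invariant eigenfunction of all
invariant differential operators on $X$. The algebra of invariant differential operators on $A_R\times X_R$ is finite over
the image of that of $X$ (cf. \cite{HC,GV}). So $v$ satisfies a non-trivial ordinary differential equation in $y$ with
constant coefficients.

The set $U=\{d_R>\tau_0\}\subset A_R\times B_R$ is stable under the shifts $y\mapsto y+s$, $s\ge0$, and $v\in L^p(U)$.
Hence $s\mapsto v(\cdot+s)|_U$ is an exponential polynomial with values in a finite dimensional subspace of $L^p(U)$. It
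tends to zero as $s\to\infty$ by dominated convergence, and therefore it decays exponentially. Since $d_R$ is Lipschitz,
the shift of $U$ by $s$ contains $\{d_R>\tau_0+Cs\}$. Thus the $L^p$-norm of $f_R$ on
$\Gamma_R\backslash\{d_R>\tau\}$ decays exponentially in $\tau$. By \eqref{constant} the same holds for $f=T_{k_0}f$. Lemma
\ref{depth}(c) now gives $\e^{\varepsilon r}f\in L^p(M)$ for some $\varepsilon>0$, and Lemma \ref{growth} finishes the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{joint}]
(a) This is the content of Propositions \ref{upper} and \ref{lower}.

(b) The inclusion $\subset$ follows from Lemma \ref{open} and (a). Conversely, let $\xi\in\Sigma_q$ with $p<q\le2$. Then
$\xi\in\sap(M,s)$ for all $s\in[p,q]$. By \eqref{tubes}, $\xi\in\sinf(M,s)$ for at most countably many of these $s$. For any
other $s$, Lemma \ref{fredholm}(b) gives a joint eigenfunction in $L^s(M)\subset L^p(M)$.

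(c) Let $p\le2$. By (a) and Lemma \ref{projection}, the non-zero approximate eigenvalues of $T_k$ form the set
$\hat k(\Sigma_p)\setminus\{0\}$. If $z$ is in the spectrum but is not an approximate eigenvalue, then $T_{k^*}f=\bar zf$ for
some non-zero $f\in L^{p'}(M)\subset L^2(M)$, where $p'$ is the dual exponent. Normality gives $T_kf=zf$. Since
$f\in L^p(M)$, this is a contradiction.

For $p>2$ the operator $T_k$ is the adjoint of $T_{k^*}$ on $L^{p'}(M)$. Its non-zero spectrum is therefore
$\hat k(-\overline{\Sigma_p})\setminus\{0\}$, where the bar denotes complex conjugation. For $\mu\in\spt(B_P,2)$, normality
shows that $\mu$ and $-\bar\mu$ define the same character. Together with $Z=-Z$ this gives
$-\overline{\Sigma_p}=\Sigma_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}]
By \eqref{resolvent} and Theorem \ref{joint}(c), $\sigma(\DMp)$ is the set of all numbers
\begin{equation}\label{values}
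 \|\rho\|^2-\langle\mu+\Lambda,\mu+\Lambda\rangle=\nu+\|\rho_P\|^2-\langle\Lambda,\Lambda\rangle,\qquad
 \nu:=\|\rho^P\|^2-\langle\mu,\mu\rangle,
\end{equation}
with $P,\mu,\Lambda$ as in the definition of $\Sigma_p$. Here $\nu$ is an $L^2$-eigenvalue of the Laplacian on $B_P$. So
$\nu\ge0$, and the constant function gives $\nu=0$.

Let $P\ne G$ and $c=\|\rho_P\|$. Since $\pm\rho_P\in Z$, we may take $\nu=0$ and $\Lambda=z\rho_P/c$ with
$|\re z|\le t_pc$. This yields all of $\cP_p(c)$. If $p<2$ and $|\re z|<t_pc$, Theorem \ref{joint}(b) provides a joint
eigenfunction in $L^p(M)$. By \eqref{resolvent} it is an eigenfunction of $\DMp$. This proves the last assertion of the
theorem.

Next we show that $P$ contributes nothing else. For generic $H\in\fa_P$, the roots vanishing on $H$ are exactly those of
$M_P$. Then $h(H)=\rho'(H)$ with $\rho'=\frac12\sum_{\alpha(H)>0}m_\alpha\alpha$. The Weyl group of $M_P$ fixes $\rho'$, so
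$\rho'\perp\rho^P$. Also $\rho'+\rho^P\in W\rho$. Hence $\|\rho'\|=c$, and $h(H)\le c\|H\|$ on $\fa_P$. It follows that all
elements of $Z\cap\fa_P^*$ have length at most $c$. If $\Lambda=\Lambda_1+i\Lambda_2$ and \eqref{values} equals $x+iy$, we
obtain
\[
 x\ge(1-t_p^2)c^2+\|\Lambda_2\|^2,\qquad |y|\le2t_pc\,\|\Lambda_2\| .
\]
Thus $x+iy\in\cP_p(c)$, because $\cP_2(c)=[c^2,\infty)$ and
\begin{equation}\label{parabola}
 \cP_p(c)=\Big\{x+iy : x\ge(1-t_p^2)c^2+\frac{y^2}{4t_p^2c^2}\Big\}\qquad(p\ne2).
\end{equation}

Finally, $P=G$ contributes a set of $L^2$-eigenvalues that does not depend on $p$. The case $p=2$ shows that this set contains
$\lambda_0,\dots,\lambda_m$. Its other elements lie in $[b^2,\infty)\subset\cP_p(b)$.
\end{proof}

In $\Q$-rank one, Theorem \ref{laplace} says that Weber's region is the whole spectrum apart from $\lambda_0,\dots,\lambda_m$.
In higher $\Q$-rank we obtain the following consequences. The second one was anticipated in \cite{JW3}.

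\begin{corollary}
If $P_0$ is a minimal rational parabolic subgroup, then $\sigma(\Delta_{M,1})=\cP_1(\|\rho_{P_0}\|)$. If $p\in(1,\infty)$ and
$p\ne2$, then $\sigma(\DMp)$ determines the set of all numbers $\|\rho_P\|$, $P\ne G$.
\end{corollary}
\begin{proof}
By \eqref{parabola} the regions $\cP_1(c)$ contain $[0,\infty)$ and increase with $c$, and $\|\rho_P\|$ is largest for minimal
$P$. If $0<t_p<1$, the region $\cP_p(c)$ lies in the sector $|y|\sqrt{1-t_p^2}\le t_px$ and meets its boundary exactly where
$x=2(1-t_p^2)c^2$.
\end{proof}

For example, for $\mathrm{SL}(n,\mathbb{Z})$ the numbers $\|\rho_P\|^2$ are $(n^3-\sum_in_i^3)/(24n)$, where
$n=n_1+\dots+n_l$ runs through the partitions with $l\ge2$.

\section{Manifolds with cusps of rank one}\label{cusps}

\subsection{Definition}

As in \cite{Mueller,Weber}, a complete Riemannian manifold $M$ is a {\em manifold with cusps of rank one} if it is the disjoint
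union of a compact part $M_0$ and ends $M_1,\dots,M_l$, where each $M_j$ is isometric to a cusp of a locally symmetric space
$M_j'$ of $\Q$-rank one. Let $c_j$ be the number $\|\rho_P\|$ of $M_j'$. These numbers may differ from one end to another.

\subsection{$L^p$-Spectrum}

\begin{theorem}
Let $M$ be a manifold with cusps of rank one and let $p\in(1,\infty)$, $p\ne2$. Then
\[
 \sigma(\DMp)=E_p\cup\bigcup_{j=1}^l\cP_p(c_j),
\]
where $E_p$ is the set of eigenvalues of $\Delta_{M,2}$ below $(1-t_p^2)\min_jc_j^2$. This set is finite.
\end{theorem}
\begin{proof}
By duality we may assume $p>2$. The inclusion $\supset$ is due to Weber \cite[Proposition 3.3 and Theorem 4.4]{Weber}. For the
converse we allow $p=2$ as well, and take $z$ in the connected set $D_p:=\C\setminus\bigcup_j\cP_p(c_j)$.

By Theorem \ref{laplace}, $z$ is in the resolvent set of $\Delta_{M_j',p}$ or is an isolated point of its spectrum. In the second
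case the Riesz projection is a restriction of the one on $L^2(M_j')$, so it has finite rank. Hence $\Delta_{M_j',p}-z$ is a
Fredholm operator.

The space $C_c^\infty(M)$ is a core for $\DMp$ \cite[Section 3]{Strichartz}. Let $f_n\in C_c^\infty(M)$ be bounded in $L^p(M)$
with $(\Delta-z)f_n\to0$. By local elliptic estimates and Rellich's theorem, we may assume that $f_n$ converges in
$W^{1,p}_{loc}$. Let $\chi_j$ be a smooth function supported in $M_j$ that equals $1$ far out in this end. Then
\[
 (\Delta-z)(\chi_jf_n)=\chi_j(\Delta-z)f_n+[\Delta,\chi_j]f_n
\]
converges in $L^p(M_j')$. By the Fredholm property, $\chi_jf_n$ has a convergent subsequence for each $j$, and hence so has $f_n$.
Therefore $\DMp-z$ has finite dimensional kernel and closed range.

This operator is invertible for $z=-1$, and its index is constant on $D_p$ \cite[Theorem IV.5.17]{Kato}. So it is Fredholm of
index zero on $D_p$, and the spectrum in $D_p$ consists of eigenvalues. As $L^p(M)\subset L^2(M)$, they are $L^2$-eigenvalues and
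belong to $E_p$. The case $p=2$ shows that the $L^2$-spectrum is discrete below $\min_jc_j^2$. Hence $E_p$ is finite for $p\ne2$.
\end{proof}

\end{document}
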